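\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mdframed}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Eq}[1]{Eqn.(\ref{#1})}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title{Infrared Uniformity of the Classical Limit in KMOC Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known all-order results on the classical limit of the Kosower--Maybee--O'Connell (KMOC) formalism send $\hbar$ to zero before the infrared cutoff $\lambda$ is removed. In this paper, we find the limit when both go to zero with $s=\hbar\ln(1/\lambda)$ fixed. Starting from soft factorization and the limit at fixed cutoff, we show to all orders in scalar QED that the result is classical scattering conjugated by a Gaussian random large gauge transformation. The usual classical limit is recovered if and only if $s=0$. The linear impulse obeys a heat equation in $s$. It therefore has an uncancelled infrared logarithm at two loops and order $\hbar$, in gravity as well as in QED. Dressing the incoming state restores the linear impulse and the radiation, but leaves a finite variance in the angular impulse. For the Pauli--Fierz dipole model with a finite-range force, we prove the same limit for the exact S-matrix at finite coupling, without assuming factorization or any cancellation.
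\end{abstract}

\tableofcontents

\section{Introduction}

The KMOC formalism \cite{KMOC} extracts classical observables from the expectation value of $S^\dag OS-O$ in a state of two widely separated wave packets. Individual contributions to this expectation value carry inverse powers of $\hbar$. For the method to work, these superclassical terms must cancel, and what remains must be the classical answer.

The cancellation is now well understood. Writing $S=e^{iN/\hbar}$ \cite{DPV} turns an observable into a series of nested commutators with $N$, and this was used in \cite{DHPV} to treat the elastic channels of the impulse. Sinha \cite{Sinha} included the inelastic channels and obtained a smooth limit at all orders in scalar QED for the linear impulse, the angular impulse and the radiative field. Later work identified the commutators with classical brackets \cite{AGS} and extended the argument to general phase-space observables \cite{Kim,OS,Moy}. The cancellation has also been exhibited directly in integrands \cite{CZ,Bra}.

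In all these works $\hbar$ goes to zero before the infrared regulator is removed, and the divergences left at classical order are understood \cite{GMS}. The opposite order of limits gives a different answer. Carney, Chaurette, Neuenfeld and Semenoff \cite{CCNS} found that wave packets of Fock states do not scatter at all once the cutoff is removed. These are the states used by KMOC. To our knowledge, it has not been determined where one behaviour gives way to the other, or what the observables do in between.

In the current work, we answer both questions. The relevant parameter is $s=\hbar\ln(1/\lambda)$. We obtain the limit of a general observable at any finite $s$ and at all orders in the coupling (Theorem 1). The smoothness results quoted above correspond to the endpoint $s=0$. We then specialize to the three observables of \cite{Sinha}. For each of them we find an explicit departure from classical physics when $s>0$, so the condition $s=0$ is sharp. Theorem 1 is derived from two inputs from the literature, stated in \S\ref{s:setup}, and shares their level of rigour. In \S\ref{s:exact} we prove its analogue for an exact S-matrix with radiation reaction (Theorem 2). That proof uses neither input and makes no expansion in the coupling.

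Several ideas used here are due to others. The damping of interference between incoming momenta, \Eq{e:exact} below, is the effect found in \cite{CCNS}, where its exponent was also expanded to quadratic order in a non-relativistic example. The description of soft factors by a Gaussian Goldstone field comes from \cite{NPS,HNPPS}. The logarithmic spread of a free charge in the vacuum field goes back to Welton \cite{Welton}. The new results are the joint limit, its consequences for KMOC observables, and its proof at finite coupling.

\section{KMOC Formalism with an Infrared Cutoff}
\label{s:setup}

We scatter two scalars with masses $m_j$ and charges $e_j=eQ_j$. We use the signature $(+,-,-,-)$ and write $u_j=p_j/m_j$ and $\gamma=u_1\cdot u_2$. As in \cite{KMOC,Sinha}, the charges are fixed as $\hbar\to0$, and all exchanged, radiated and loop momenta are $\hbar$ times a wavenumber. Loops with momenta of the order of the masses are not included. Photon operators are normalized by
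\begin{align}
[a_\sigma(\bk),a^\dag_{\sigma'}(\bk')]=\hbar\,\delta_{\sigma\sigma'}\,\delta^3(\bk-\bk'),
\end{align}
so that they have a classical limit.

Let $S_\lambda=e^{iN_\lambda/\hbar}$ be the S-matrix with all photons of frequency $\omega=|\bk|<\lambda$ removed. We measure lengths in units of the impact parameter and put $L=\ln(1/\lambda)$. We strip off the Coulomb phase by multiplying the S-matrix on both sides by $\exp(ie_1e_2L/4\pi\beta\hbar)$, with $\beta=\sqrt{1-\gamma^{-2}}$. This is needed for the waveform and the angular impulse to be finite classically. It has no effect when $O$ is a function of the momenta. In that case the outgoing phase commutes with $O$, and the incoming phase is a function of the total momentum, which commutes with $S^\dag OS$.

The KMOC expectation value of an operator $K$ is its Weyl symbol in the photon vacuum,
\begin{align}
\la K\ra(z)=\int d^3q_1\,d^3q_2\;e^{i\sum_j\bq_j\cdot\bx_j/\hbar}\,
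\la \bp+\tfrac12\bq;0|K|\bp-\tfrac12\bq;0\ra .
\label{e:symbol}
\end{align}
Here $z=(\bx_1,\bp_1,\bx_2,\bp_2)$ labels two free trajectories with impact parameter $b\neq0$, and the momentum states are normalized to delta functions. By an observable $O$ we mean the quantization of a smooth function of $z$, times a polynomial in photon operators smeared away from $\bk=0$. We use the same letter for its classical counterpart. Since $\la O\ra$ is known, it is enough to study $\la S^\dag OS\ra$.

For $\lambda\le\Lambda\ll1$, we call the photons with $\lambda<\omega<\Lambda$ ultra-soft. With real polarization vectors and $\bv=\mathbf{u}/u^0$, define
\begin{gather}
\theta(u)=i\sum_\sigma\int_{\lambda<\omega<\Lambda}\frac{d^3k}{\sqrt{(2\pi)^32\omega}}\;
\frac{\boldsymbol\epsilon_\sigma\cdot\bv}{\omega-\bk\cdot\bv}\,\big(a_\sigma(\bk)-a_\sigma^\dag(\bk)\big),
\label{e:theta}\\
\Theta=\sum_j e_j\,\theta(u_j),\qquad U=e^{i\Theta/\hbar}.
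\end{gather}
Our two inputs are the following. In both, $n$ is an integer that depends on the order in $e$.

\medskip\noindent
\textbf{(A) Soft factorization.} At each order in $e$, and inside KMOC expectation values,
\begin{align}
S_\lambda=U\,S_\Lambda\,U^\dag+O(\Lambda\,\hbar^{-n}L^n),
\label{e:A}
\end{align}
where $S_\Lambda$ does not act on the ultra-soft photons. The same holds term by term in the expansion in $\hbar$. This is the operator form of the exponentiation of real and virtual soft photons \cite{YFS,Weinberg,KF}, as we check in Appendix \ref{a:cov}. See \cite{GMS} for the corresponding operator statement in gravity.

\medskip\noindent
\textbf{(B) Smoothness at fixed cutoff.} At each order in $e$,
\begin{align}
\la S_\Lambda^\dag OS_\Lambda\ra=O\circ\cS_\Lambda+O\big(\hbar\ln^n(1/\Lambda)\big),
\label{e:B}
\end{align}
and likewise for derivatives in $z$. The classical scattering map $\cS_\Lambda$ takes $z$, with no incoming radiation, to the outgoing trajectories and field. This is the result of \cite{Sinha} in the general form of \cite{OS}, and both references rely on the classical scaling of $N$ \cite{DPV}. The form of the remainder expresses the fact that infrared divergences are logarithmic.

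\section{Joint Classical and Infrared Limit}
\label{s:joint}

Let
\begin{align}
h(\gamma)=\frac{\gamma\arccosh\gamma}{\sqrt{\gamma^2-1}},
\end{align}
and let $\vartheta(u)$ be the centred Gaussian random function of a four-velocity with covariance
\begin{align}
\E[\vartheta(u)\vartheta(u')]=\frac{s}{4\pi^2}\big[h(u^0)+h(u'^0)-1-h(u\cdot u')\big].
\label{e:cov}
\end{align}
Multiplying each momentum state by $e^{ie_j\vartheta(u_j)/\hbar}$ is a large gauge transformation. On phase space it acts by the canonical map
\begin{align}
\cT:\quad \bx_j\mapsto\bx_j+\bxi_j(\bp_j),\qquad \bxi_j=e_j\frac{\partial\vartheta(u_j)}{\partial\bp_j},
\end{align}
which leaves the momenta and the radiation field unchanged. Since $\bxi_j=O(e)$, only finitely many Wick contractions enter an average at a given order in $e$.

From now on, in the perturbative discussion, we choose
\begin{align}
\Lambda=\max\big(\lambda,\,e^{-\ln^2\hbar}\big).
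\label{e:Lambda}
\end{align}
We call an incoming state dressed if $U$ has been applied to it. This is the Kulish--Faddeev dressing \cite{KF} of the ultra-soft modes. We show the following:

\begin{mdframed}
\textbf{Theorem 1.} Assume (A) and (B). Then $\cS=\lim_{\Lambda\to0}\cS_\Lambda$ exists order by order. Let $\hbar\to0$ and $\lambda\to0$ with $\hbar L\to s\in[0,\infty)$. For every observable $O$ and at every order in $e$,
\begin{align}
\la S_\lambda^\dag OS_\lambda\ra(z)\;\longrightarrow\;\E\big[(O\circ\cT^{-1}\circ\cS\circ\cT)(z)\big].
\label{e:main}
\end{align}
For dressed incoming states, the limit is $\E[(O\circ\cT^{-1}\circ\cS)(z)]$.
\end{mdframed}

\subsection{Ultra-soft Contributions}

If $\Lambda=\lambda$, then $U=1$ and \Eq{e:A} is exact. Otherwise, $\Lambda$ vanishes faster than any power of $\hbar$, while $L=O(1/\hbar)$. The remainder in \Eq{e:A} therefore goes to zero, and
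\begin{align}
\la S_\lambda^\dag OS_\lambda\ra=\big\la U\,S_\Lambda^\dag\,(U^\dag OU)\,S_\Lambda\,U^\dag\big\ra+o(1).
\label{e:sandwich}
\end{align}
For dressed states, the outermost $U$ and $U^\dag$ are absent.

The operators $\theta(u)$ involve only the combination $a-a^\dag$, with real coefficients, so they commute with each other. For fixed $u$ they also commute with the particle variables, with $S_\Lambda$ and, once $\Lambda$ is small, with $O$. No other ultra-soft operator appears in \Eq{e:sandwich}. We may thus treat $\theta$ as an ordinary function and replace its vacuum expectation value by a Gaussian average. In Appendix \ref{a:cov} we show that its covariance is \Eq{e:cov}, with $s$ replaced by
\begin{align}
s'=\hbar\ln(\Lambda/\lambda).
\end{align}
Since $\hbar\ln(1/\Lambda)\le\hbar\ln^2\hbar\to0$, we have $s'\to s$.

\subsection{Remaining Contributions}

For a given function $\theta$, the operator $U$ is diagonal in the momenta. In \Eq{e:symbol}, a factor $\bq_j$ acts as $-i\hbar\,\partial/\partial\bx_j$. Hence
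\begin{align}
\la UKU^\dag\ra
&=\exp\Big\{\frac{i}{\hbar}\Big[\Theta\big(\bp-\tfrac{i\hbar}{2}\partial_\bx\big)-\Theta\big(\bp+\tfrac{i\hbar}{2}\partial_\bx\big)\Big]\Big\}\la K\ra\nonumber\\
&=\exp\big\{\nabla_\bp\Theta\cdot\partial_\bx+O(\hbar^2)\big\}\la K\ra
=\la K\ra\circ\cT+O(\hbar^2),
\label{e:conj}
\end{align}
where $\cT$ is built from $\theta$. In the same way, $U^\dag OU$ has the symbol $O\circ\cT^{-1}+O(\hbar^2)$.

We now apply \Eq{e:B} to $U^\dag OU$, and then \Eq{e:conj} to the result. To justify doing so under the average, note that at a fixed order in $e$ all expressions are polynomial in derivatives of $\theta$. By Wick's theorem and \Eq{e:angular}, each pair gives $s'$ times an integral over the sphere of a product of two smooth functions of the velocities. So \Eq{e:B} is only applied to non-random observables that depend smoothly on a compact set of parameters, and $s'$ enters polynomially. We obtain
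\begin{align}
\la S_\lambda^\dag OS_\lambda\ra=\E\big[O\circ\cT^{-1}\circ\cS_\Lambda\circ\cT\big]+O(\hbar\ln^{2n}\hbar)+o(1).
\label{e:almost}
\end{align}

It remains to remove the cutoff from $\cS_\Lambda$. Take the $\hbar^0$ term of \Eq{e:A} at fixed $\lambda$ and $\Lambda$. Then $s'\to0$, so $U$ acts trivially by \Eq{e:conj}, and $\cS_\lambda-\cS_\Lambda=O(\Lambda L^n)$. Using this for $\Lambda/2\le\lambda\le\Lambda$ and summing over dyadic scales shows that $\cS_\Lambda$ converges. \Eq{e:almost} now gives \Eq{e:main}. For dressed states the last use of \Eq{e:conj} is omitted. This proves Theorem 1.

\medskip
For the applications we need the covariance of the shifts. Let $q_j$ be four-vectors with $q_j\cdot u_j=0$ and spatial parts $\bq_j$. Differentiating \Eq{e:cov} once in each argument, along the mass shell, gives
\begin{align}
\E[(\bq_i\cdot\bxi_i)(\bq_j\cdot\bxi_j)]
=-\frac{s\,e_ie_j}{4\pi^2m_im_j}\Big[h'(\gamma_{ij})\,q_i\cdot q_j+h''(\gamma_{ij})\,(q_i\cdot u_j)(q_j\cdot u_i)\Big].
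\label{e:xicov}
\end{align}
Here $\gamma_{ij}=u_i\cdot u_j$, and
\begin{align}
h'(\gamma)=\frac{\gamma}{\gamma^2-1}-\frac{\arccosh\gamma}{(\gamma^2-1)^{3/2}},\qquad h'(1)=\frac23 .
\end{align}

\section{Classical Limit of Linear Impulse}
\label{s:impulse}

In this section, $O$ is any function of the momenta, and $\Delta O_{\rm cl}(b)$ is its classical change. We show the following:

\begin{mdframed}
At every order in $e$, in the limit of Theorem 1,
\begin{gather}
\la\Delta O\ra\;\longrightarrow\;\exp\Big(\frac{sD}{2}\nabla_b^2\Big)\Delta O_{\rm cl}(b),
\label{e:heat}\\
D=\frac{1}{4\pi^2}\left[\frac23\Big(\frac{e_1^2}{m_1^2}+\frac{e_2^2}{m_2^2}\Big)-2h'(\gamma)\frac{e_1e_2}{m_1m_2}\right]>0,
\label{e:D}
\end{gather}
where $\nabla_b^2$ is the Laplacian in the impact parameter plane. For the impulse, this is the classical value if and only if $s=0$. For dressed states the limit is $\Delta O_{\rm cl}$ for every $s$.
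\end{mdframed}

Since $O\circ\cT^{-1}=O$, the statement on dressed states is immediate. For Fock states, only the shift of the incoming positions remains. By translation invariance, $\Delta O_{\rm cl}$ is a superposition of modes with $q_1=-q_2=q$ and $q\cdot u_1=q\cdot u_2=0$. For such a mode, \Eq{e:xicov} gives
\begin{align}
\E\big[(\bq\cdot(\bxi_1-\bxi_2))^2\big]=sD\,|q|^2,\qquad |q|^2=-q^2 .
\end{align}
The average multiplies the mode by $e^{-sD|q|^2/2}$, which is \Eq{e:heat}.

To see that $D>0$, put $\gamma=\cosh\chi$, so that $h'=(\sinh\chi\cosh\chi-\chi)/\sinh^3\chi$ is positive. The function $\frac23\sinh^3\chi-\sinh\chi\cosh\chi+\chi$ vanishes at $\chi=0$ and has derivative $2\sinh^2\chi\,(\cosh\chi-1)$. Hence $0<h'<2/3$ for $\gamma>1$, and positivity follows.

Next we show that the dependence on $s$ does not vanish. The tree-level impulse is transverse and has the form $\pm\kappa\,b^\mu/|b|^2$ \cite{KMOC}, with
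\begin{align}
\kappa=\frac{e_1e_2}{2\pi}\frac{\gamma}{\sqrt{\gamma^2-1}} .
\end{align}
It is harmonic for $b\ne0$, so there is no effect at one loop. At the next order, the mass-shell condition gives $p_1\cdot\Delta p_{1,\rm cl}=\kappa^2/2|b|^2+O(e^6)$. Using $\nabla_b^2|b|^{-2}=4|b|^{-4}$, we find that the two-loop expectation value contains the term
\begin{align}
p_1\cdot\la\Delta p_1\ra\Big|_{e^6}\;\supset\;\hbar\ln(1/\lambda)\,\frac{D\kappa^2}{|b|^4}.
\label{e:twoloop}
\end{align}
This completes the proof. Although the impulse is inclusive over final states, its first quantum correction is infrared divergent. In $4-2\epsilon$ dimensions, where $\int_\lambda d\omega/\omega$ becomes $\int_0 d\omega\,\omega^{-1-2\epsilon}$, the logarithm is replaced by $-1/2\epsilon$.

Applying \Eq{e:heat} to $O=p_1^\mu p_1^\nu$ also gives the variance of the impulse. Summed over the transverse components, it is $2sD\kappa^2/|b|^4$ at leading order. The condition of negligible variance \cite{Unc} thus fails for $s>0$.

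A Gaussian wave packet that gives $b$ a spread $\ell_w$ acts on the symbol by $\exp(\ell_w^2\nabla_b^2/2)$. The KMOC requirement $\ell_w\ll|b|$ must therefore be strengthened to
\begin{align}
\ell_w^2+\hbar D\ln(1/\lambda)\ll|b|^2 .
\end{align}

\subsection{Extension to Gravity}

When $O$ depends only on the momenta, it commutes with $U$. \Eq{e:A} then gives, without any expansion in $\hbar$ and up to its remainder,
\begin{align}
\la p'|S_\lambda^\dag OS_\lambda|p\ra=(\lambda/\Lambda)^{A(p,p')/2\hbar}\,\la p'|S_\Lambda^\dag OS_\Lambda|p\ra .
\label{e:exact}
\end{align}
Here $A(p,p')$ is Weinberg's exponent for the process $p\to p'$, given in \Eq{e:AQED}. Only the incoming particles enter. The same formula therefore follows from soft graviton factorization, although outgoing hard gravitons also radiate. The exponent is now \cite{Weinberg}
\begin{align}
A=\frac G\pi\sum_{i,j}\eta_i\eta_j\,m_im_j\,h_G(u_i\cdot u_j),\qquad
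h_G(\gamma)=\frac{(2\gamma^2-1)\arccosh\gamma}{\sqrt{\gamma^2-1}},
\end{align}
where the sum runs over the four momenta, with $\eta=+1$ for $p'$ and $\eta=-1$ for $p$.

For a momentum transfer of magnitude $Q=\hbar|q|$, we have $u_j\cdot u_j'=1+Q^2/2m_j^2$ and $u_1\cdot u_2'=u_1'\cdot u_2=\gamma-Q^2/2m_1m_2$. Hence $A=D_GQ^2+O(Q^4)$, where
\begin{align}
D_G=\frac{2G}{\pi}\big[h_G'(\gamma)-h_G'(1)\big]
=\frac{2G}{\pi}\left[\frac{8-5\gamma^2}{3(\gamma^2-1)}+\frac{\gamma(2\gamma^2-3)\arccosh\gamma}{(\gamma^2-1)^{3/2}}\right].
\end{align}
The factor in \Eq{e:exact} tends to $e^{-sD_G|q|^2/2}$. Granting (A) and (B) in gravity, \Eq{e:heat} and \Eq{e:twoloop} therefore hold with $D_G$ in place of $D$ and with $\kappa=2Gm_1m_2(2\gamma^2-1)/\sqrt{\gamma^2-1}$. The divergence appears at order $G^3\hbar$. As a check, $D_GQ^2$ is the known zero-frequency limit of the radiated energy spectrum for a small deflection \cite{DHRV}.

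\section{Classical Limit of Angular Impulse}

The angular momentum $\mathbf J_1=\bx_1\times\bp_1$ does not commute with $U$, so it is also sensitive to the ultra-soft photons attached to the outgoing particle. We work in the rest frame of the incoming particle 1. There the incoming $\mathbf J_1$ vanishes for every $\bxi_1$, and the outgoing value is the angular impulse. We show the following:

\begin{mdframed}
In the limit of Theorem 1, the moments of the angular impulse are those of
\begin{align}
\mathbf J_1^{\rm out}(\cT z)-\bxi_1(\bp_1^{\rm out})\times\bp_1^{\rm out},\qquad \bp_1^{\rm out}=\bp_1^{\rm out}(\cT z),
\label{e:J}
\end{align}
where ``out'' denotes the classical outgoing value. For dressed states the mean is classical, but at all orders in $e$
\begin{align}
\la\mathbf J_1^2\ra_{\rm out}-\la\mathbf J_1\ra_{\rm out}^2\;\longrightarrow\;\frac{s\,e_1^2}{3\pi^2m_1^2}\,|\bp_1^{\rm out}(z)|^2 .
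\label{e:Jvar}
\end{align}
\end{mdframed}

\Eq{e:J} follows from Theorem 1 and $\mathbf J_1\circ\cT^{-1}=(\bx_1-\bxi_1(\bp_1))\times\bp_1$. For dressed states, $\cT z$ is replaced by $z$. Then $\bp_1^{\rm out}$ is not random, and the second term of \Eq{e:J} is a centred Gaussian vector. Only the two components of $\bxi_1$ orthogonal to $\bp_1^{\rm out}$ contribute to it. By \Eq{e:xicov} with $i=j$, each has variance $se_1^2/6\pi^2m_1^2$. This gives \Eq{e:Jvar}. At leading order, $|\bp_1^{\rm out}|^2=\kappa^2/|b|^2$, so the variance is non-zero whenever $s>0$.

\section{Classical Limit of Radiation}

By covariance under translations, the classical radiation amplitude can be written as
\begin{align}
\alpha_\sigma(k;z)=\int d^4q_1\,d^4q_2\,\delta(u_1\cdot q_1)\,\delta(u_2\cdot q_2)\,\delta^4(q_1+q_2-k)\,
e^{-i\sum_j\bq_j\cdot\bx_j}\,\mathcal K_\sigma(q_1,q_2).
\label{e:alpha}
\end{align}
Let $\omega_j=k\cdot u_j$. We show the following:

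\begin{mdframed}
In the limit of Theorem 1, $\la S^\dag a_\sigma(\bk)S\ra$ tends to \Eq{e:alpha} with $\mathcal K_\sigma$ multiplied by
\begin{align}
\exp\left\{\frac{s}{8\pi^2}\left[\frac23\Big(\frac{e_1^2q_1^2}{m_1^2}+\frac{e_2^2q_2^2}{m_2^2}\Big)
+\frac{2e_1e_2}{m_1m_2}\big(h'(\gamma)\,q_1\cdot q_2+h''(\gamma)\,\omega_1\omega_2\big)\right]\right\}.
\label{e:DW}
\end{align}
For dressed states the limit is the classical waveform for every $s$.
\end{mdframed}

The field is invariant under $\cT$, which settles the dressed case. For Fock states, we average the phase in \Eq{e:alpha} and obtain $\exp\{-\frac12\E(\sum_j\bq_j\cdot\bxi_j)^2\}$. The delta functions give $q_1\cdot u_2=\omega_2$ and $q_2\cdot u_1=\omega_1$. Substituting these into \Eq{e:xicov} yields \Eq{e:DW}.

Theorem 1 also covers products of fields. They tend to $\E[\alpha(k_1;\cT z)\cdots\alpha(k_r;\cT z)]$, and similarly with complex conjugates. At $s=0$ this is the product of the classical waveforms. For $s>0$, these are the moments of a mixture of classical waveforms.

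\section{Classical Limit at Finite Coupling}
\label{s:exact}

In this section, we prove the analogue of Theorem 1 for an exact S-matrix. All vectors are three-vectors, and we drop the bold type. Consider one charge of mass $m$, with the Hamiltonian
\begin{gather}
H_\lambda=H_0+V(x+Z_\lambda),\qquad H_0=\frac{p^2}{2m}+\sum_\sigma\int d^3k\;\omega\,a_\sigma^\dag a_\sigma,\\
Z_\lambda=\sum_\sigma\int_{\omega>\lambda}d^3k\;g_\sigma\,(a_\sigma+a_\sigma^\dag),\qquad
g_\sigma(k)=\frac em\frac{\rho(\omega)\,\epsilon_\sigma(k)}{\sqrt{(2\pi)^32\omega^3}} .
\end{gather}
The form factor $\rho$ is real, continuous and compactly supported, with $\rho(0)=1$. Conjugation by $e^{ip\cdot Z_\lambda/\hbar}$ turns $H_\lambda$ into the dipole Hamiltonian of Pauli and Fierz \cite{PF,Blanchard}, with potential $V(x)$, a $p\cdot A$ coupling and renormalized mass $m$. We put $D=e^2/6\pi^2m^2$, which is \Eq{e:D} for a fixed target.

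The incoming state $\Psi$ is the photon vacuum times a Gaussian packet centred at $(x_0,p_0)$, with widths $\sqrt{\hbar/2}$ in $x$ and $p$. We assume that $V$ is smooth and supported in $|x|\le R$. To exclude capture, we also assume
\begin{align}
8RM\sup|\nabla V|<v^2,\qquad v=\frac{|p_0|}{m},\qquad M=\frac1m+2D\int_0^\infty\rho^2\,d\omega .
\label{e:nocapture}
\end{align}
This condition does not involve $\hbar$. The S-matrix is $S_\lambda=\Omega_+^\dag\Omega_-$, where $\Omega_\pm$ are the strong limits of $e^{iH_\lambda t/\hbar}e^{-iH_0t/\hbar}$ as $t\to\pm\infty$.

In the interaction picture the perturbation is $V(X_\lambda(t))$, with $X_\lambda(t)=x+pt/m+Z_\lambda(t)$. A direct computation gives
\begin{align}
[X^i_\lambda(\tau),X^j_\lambda(t)]=i\hbar\,\delta^{ij}G_\lambda(t-\tau),\qquad
G_\lambda(t)=\frac tm+2D\int_\lambda^\infty\rho^2\,\frac{\sin\omega t}{\omega}\,d\omega .
\end{align}
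Let $\cU_\lambda(t,t')$ be the interaction picture propagator. For any $Y$ linear in $x,p,a,a^\dag$,
\begin{align}
\cU_\lambda(t,t')^\dag\,Y\,\cU_\lambda(t,t')
=Y+\frac i\hbar\int_{t'}^td\tau\,[X^i_\lambda(\tau),Y]\;\cU_\lambda(\tau,t')^\dag\,\partial_iV(X_\lambda(\tau))\,\cU_\lambda(\tau,t').
\label{e:Heis}
\end{align}

With $F=-\nabla V$, the classical equation for a cutoff $\Lambda\ge0$ and initial position $y$ is
\begin{align}
\bar X(t)=y+\frac{p_0t}{m}+\int_{-\infty}^tG_\Lambda(t-\tau)\,F(\bar X(\tau))\,d\tau .
\label{e:classical}
\end{align}
The second term in $G_\Lambda$ is the radiation reaction. This Volterra equation has a unique solution that is free at early times.

Since $|G_\Lambda'|\le M$, the solution escapes. Indeed, as long as its velocity along $p_0$ is at least $v/2$, it spends a time at most $4R/v$ in the ball $|x|\le R$. By \Eq{e:nocapture}, that velocity then changes by less than $v/2$, so it stays above $v/2$ forever. For $y$ in a bounded set there are thus constants $t_1,c>0$, independent of $\Lambda$, such that
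\begin{align}
|\bar X(t)|\ge R+c\,(1+|t|)\qquad\text{for }|t|\ge t_1 .
\label{e:escape}
\end{align}
The outgoing data, read off from \Eq{e:Heis}, are
\begin{align}
\bar p(y)=p_0+\int F\,d\tau,\qquad \bar x(y)=y-\frac1m\int\tau F\,d\tau,\qquad
\bar\alpha_\sigma(k;y)=i\int e^{i\omega\tau}g_\sigma\cdot F\,d\tau .
\label{e:out}
\end{align}
By Gronwall's inequality on $[-t_1,t_1]$, they are jointly continuous in $y$ and $\Lambda\ge0$. We now prove the following:

\begin{mdframed}
\textbf{Theorem 2.} Let $\hbar\to0$ and $\lambda\to0$ with $\hbar L\to s\in[0,\infty)$. Let $O$ be a component of $p$, $x$ or $x\times p$, or a field $a(f)+a^\dag(f)$ with $f\in L^2$ vanishing near $k=0$. Then $\|S_\lambda\Psi\|\to1$, and the probability distribution of $O$ in the state $S_\lambda\Psi$ converges weakly to that of $O$ evaluated on
\begin{align}
\big(\bar x(x_0+\xi)-\xi,\;\;\bar p(x_0+\xi),\;\;\bar\alpha(x_0+\xi)\big).
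\label{e:limit}
\end{align}
Here the classical data have $\Lambda=0$, and $\xi$ is a centred Gaussian vector with covariance $sD\,\delta^{ij}$. If instead $\lambda\to0$ at fixed $\hbar$, then $\|S_\lambda\Psi-\Psi\|\to0$.
\end{mdframed}

\Eq{e:limit} is the map $\cT^{-1}\circ\cS\circ\cT$, now with a true Gaussian average in place of a formal series. In the proof we set
\begin{align}
t_*=\hbar^{-6},\qquad \Lambda=\max(\lambda,\hbar^{20}).
\end{align}
The constants $C$ and $c$ are independent of $\hbar$ and $\lambda$.

\subsection{Early and Late Times}

The components of $Z_\lambda(t)$ commute with each other and with $x$ and $p$, so we may diagonalize them. For each of their values, we use that the free propagator of the particle has a kernel bounded by $(m/2\pi\hbar|t|)^{3/2}$. The $L^1$ norm in $x$ is bounded by a weighted $L^2$ norm. For any state $\Phi$, this gives
\begin{align}
\|V(X_\lambda(t))\Phi\|\le C\,(\hbar|t|)^{-3/2}\,\|(1+x^2)\Phi\| .
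\end{align}
The bound is integrable at large $|t|$, so $\Omega_\pm$ exist and are isometries. By Duhamel's formula, the evolution over $|t|>t_*$ changes $\Phi$ by at most $C\hbar^{-5/2}t_*^{-1/2}\|(1+x^2)\Phi\|$. We apply this to $\Psi$ in the past and to an arbitrary $\Phi$ in the future:
\begin{align}
\|S_\lambda\Psi-\Phi\|&\le\|\Omega_-\Psi-\Omega_+\Phi\|\nonumber\\
&\le\|\cU_\lambda(t_*,-t_*)\Psi-\Phi\|+C\sqrt\hbar\,\big(1+\|(1+x^2)\Phi\|\big).
\label{e:tails}
\end{align}

\subsection{Ultra-soft Contributions}

Let $\zeta(t)=Z_\lambda(t)-Z_\Lambda(t)$, $\zeta=\zeta(0)$ and $w(t)=\zeta(t)-\zeta$. Let $\tilde\cU$ be the propagator generated by $V(X_\Lambda(t)+\zeta)$, in which the ultra-soft field is frozen. If $\Lambda=\lambda$ it equals $\cU_\lambda$, so suppose that $\Lambda=\hbar^{20}$. The operator $w(t)$ commutes with $X_\Lambda(\tau)$, and
\begin{align}
[\zeta^i,w^j(t)]=i\hbar\,\delta^{ij}\nu(t),\qquad |\nu(t)|\le C\Lambda|t|,\qquad \|w(t)\Psi\|\le C\sqrt\hbar\,\Lambda|t| .
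\end{align}
Write $V$ as a Fourier integral and put $Y=X_\Lambda(t)+\zeta$. Since
$e^{iq\cdot(Y+w)}=e^{iq\cdot Y}e^{iq\cdot w}e^{i\hbar\nu q^2/2}$, we have
\begin{align}
\|[V(Y+w(t))-V(Y)]\Phi\|\le C\big(\|w(t)\Phi\|+\hbar|\nu(t)|\,\|\Phi\|\big).
\end{align}
\Eq{e:Heis}, written for $\tilde\cU$, shows that the evolution from $-t_*$ changes $w(t)$ by an operator of norm at most $2t_*|\nu(t)|\sup|F|$. Hence $\|w(t)\,\tilde\cU(t,-t_*)\Psi\|\le C\Lambda t_*^2$ for $|t|\le t_*$. Duhamel's formula now gives
\begin{align}
\|[\cU_\lambda(t_*,-t_*)-\tilde\cU(t_*,-t_*)]\Psi\|\le C\Lambda t_*^3/\hbar=C\hbar .
\label{e:freeze}
\end{align}

The operator $\zeta$ commutes with $\tilde\cU$ and, for small $\Lambda$, with $O$. We may therefore condition on its value $\xi$. In the vacuum, $\xi$ is Gaussian, and each component has variance
\begin{align}
\hbar D\int_\lambda^\Lambda\rho^2\,\frac{d\omega}{\omega}\;\longrightarrow\;sD .
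\label{e:variance}
\end{align}
For a given $\xi$, $\tilde\cU$ is the propagator $\cU^\xi$ generated by $V(X_\Lambda(t)+\xi)$. It acts on the particle and the photons above $\Lambda$, whose incoming state does not depend on $\xi$. We still call that state $\Psi$.

\subsection{Expansion about the Classical Path}

We use Hepp's method \cite{Hepp}. Fix $r$ and let $|\xi|\le r$. Constants may now depend on $r$. Let $\bar X$ solve \Eq{e:classical} with $y=x_0+\xi$, and let $V_2(t,\cdot)$ be the Taylor polynomial of degree two of $V$ about $\bar X(t)$. By \Eq{e:escape}, it vanishes for $|t|\ge t_1$.

The quadratic Hamiltonian $V_2(t,X_\Lambda(t)+\xi)$ generates a unitary propagator $\cU_2^\xi$ that preserves the domains of the powers of the number operator, with the particle counted as three oscillators \cite{GV}. Its Heisenberg equations are linear. Starting from $-t_*$, they give
\begin{gather}
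\cU_2^{\xi\,\dag}\,(X_\Lambda(t)+\xi)\,\cU_2^\xi=\bar X(t)+\eta(t),\\
\eta(t)=\eta_0(t)-\int_{-\infty}^tG_\Lambda(t-\tau)\,V''(\bar X(\tau))\,\eta(\tau)\,d\tau,
\end{gather}
where $\eta_0(t)=X_\Lambda(t)-x_0-p_0t/m$.

Put $\varepsilon^2=\hbar\ln(1/\hbar)$. Since $\Lambda\ge\hbar^{20}$, we have $\|\eta_0(t)\Psi\|\le C\varepsilon(1+|t|)$. The integrand above is supported in $|\tau|\le t_1$, so Gronwall's inequality gives the same bound for $\eta(t)$ at all times. The three components of $\eta(t)$ commute and are real linear combinations of the $\eta_0(\tau)$. They therefore have a centred Gaussian distribution in $\Psi$.

For $|t|\le t_1$, the difference $V-V_2$ at $\bar X+\eta$ is bounded by $C|\eta|^3$, whose norm on $\Psi$ is $O(\varepsilon^3)$. For $|t|\ge t_1$, it is bounded and vanishes unless $|\eta|\ge c(1+|t|)$. That event has probability at most $Ce^{-c/\varepsilon^2}$. Hence, uniformly for $|\xi|\le r$,
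\begin{align}
\|[\cU^\xi(t_*,-t_*)-\cU_2^\xi(t_*,-t_*)]\Psi\|\le\frac C\hbar\big(\varepsilon^3+t_*e^{-c/\varepsilon^2}\big)\longrightarrow0 .
\label{e:hepp}
\end{align}

\subsection{The Outgoing State}

Let $\Phi$ be the state that equals $\Phi^\xi=\cU_2^\xi(t_*,-t_*)\Psi$ for $|\xi|\le r$ and vanishes for $|\xi|>r$. Each $\Phi^\xi$ is Gaussian. By \Eq{e:Heis} for $V_2$, the means of $x$, $p$ and $a(f)$ in it are given by \Eq{e:limit} with cutoff $\Lambda$, and their variances are $O(\varepsilon^2)$. It follows that $\|(1+x^2)\Phi\|\le C$. Combining \Eq{e:tails}, \Eq{e:freeze} and \Eq{e:hepp}, we get
\begin{align}
\|S_\lambda\Psi-\Phi\|\le{\rm Prob}(|\xi|>r)^{1/2}+o(1).
\label{e:close}
\end{align}

Let $O(\xi)$ be the value of $O$ on \Eq{e:limit}. Since $O$ is a polynomial and the classical data are continuous in $\Lambda$, we have $\|(O-O(\xi))\Phi^\xi\|\to0$ uniformly for $|\xi|\le r$. For real $\mu$, this implies
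\begin{align}
\la\Phi|e^{i\mu O}|\Phi\ra-\E\big[1_{|\xi|\le r}\,e^{i\mu O(\xi)}\big]\longrightarrow0 .
\end{align}
We now use \Eq{e:variance} and \Eq{e:close}, and let $r\to\infty$. The characteristic function of $O$ in the state $S_\lambda\Psi$ converges to $\E[e^{i\mu O(\xi)}]$. At $\mu=0$ this gives $\|S_\lambda\Psi\|\to1$. The first part of Theorem 2 follows from L\'evy's continuity theorem.

For the last statement, note that for small $\lambda$ each component of $X_\lambda(t)$ is Gaussian in $\Psi$ with variance at least $c\hbar(L+t^2)$, and that the components are independent. Bounding the Gaussian density by its maximum gives
\begin{align}
\|S_\lambda\Psi-\Psi\|\le\frac1\hbar\int\|V(X_\lambda(t))\Psi\|\,dt
\le\frac C\hbar\int\frac{dt}{[\hbar(L+t^2)]^{3/4}}\le C\hbar^{-7/4}L^{-1/4}.
\end{align}
This vanishes as $\lambda\to0$ at fixed $\hbar$, which establishes the effect of \cite{CCNS} in this model and completes the proof.

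\section{Discussion}

We have found how the KMOC classical limit depends on the infrared cutoff. No superclassical terms appear as long as $\hbar\ln(1/\lambda)$ stays bounded, but the limit describes a single classical trajectory only if this parameter tends to zero. Otherwise, the ultra-soft photons act as classical noise on the positions of the particles. The strength of the noise is fixed by the zero-frequency limit of the radiation spectrum.

This refines the picture given by the exponential representation. In \cite{Sinha}, static modes do not contribute, and channels with more than one photon are suppressed by powers of $\hbar$. That counting is not uniform in $\lambda$. By \Eq{e:A}, $N_\lambda=UN_\Lambda U^\dag$ up to the remainder, and each contraction of ultra-soft photons carries a factor $\hbar L$. In the joint limit, any number of them contribute at the same order.

The effect is numerically small. For electrons its relative size is of order $\alpha L\,(\ell_c/|b|)^2$, where $\alpha$ is the fine structure constant and $\ell_c$ is the Compton wavelength. Its practical relevance is for computations of quantum corrections. \Eq{e:twoloop} predicts a pole that will not cancel in a two-loop KMOC calculation with Fock states, and it fixes the residue in both QED and gravity.

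Some questions remain open. Theorem 1 rests on (A) and (B), which we have not reproved in scalar QED. Theorem 2 needs neither, but it is restricted to a non-relativistic particle, the dipole approximation and a finite-range force. It would be interesting to include the Coulomb tail there. In gravity we have treated only functions of the momenta. We expect the gravitational waveform and angular impulse to involve a random supertranslation that also acts on the hard gravitons, but we have not shown this.

\appendix

\section{Covariance of the Ultra-soft Field}
\label{a:cov}

Let $\bk=\omega\mathbf n$ and $n=(1,\mathbf n)$. From \Eq{e:theta}, after summing over polarizations and integrating over $\omega$,
\begin{align}
\la0|\theta(u)\theta(u')|0\ra=\frac{\hbar\ln(\Lambda/\lambda)}{4\pi^2}\int\frac{d\Omega}{4\pi}\,
\frac{\bv\cdot\bv'-(\bv\cdot\mathbf n)(\bv'\cdot\mathbf n)}{(1-\bv\cdot\mathbf n)(1-\bv'\cdot\mathbf n)} .
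\label{e:angular}
\end{align}
The integrand equals
\begin{align}
\frac1{1-\bv\cdot\mathbf n}+\frac1{1-\bv'\cdot\mathbf n}-1-\frac{u\cdot u'}{(u\cdot n)(u'\cdot n)} .
\end{align}
The angular average of the first term is ${\rm artanh}|\bv|/|\bv|=h(u^0)$. The average of the last fraction is Lorentz invariant, since the fraction is homogeneous of degree $-2$ in $n$. Evaluating it in the rest frame of $u'$ gives $h(u\cdot u')$. This proves \Eq{e:cov} with $s'=\hbar\ln(\Lambda/\lambda)$ in place of $s$.

Finally, consider \Eq{e:A} between hard momenta $p$ and $p'$. The ultra-soft photons are left in the state $\exp\{i[\Theta(p')-\Theta(p)]/\hbar\}|0\ra$. This is a coherent state whose amplitude is the leading soft factor, so it reproduces the real emission formula of \cite{Weinberg}. Its vacuum component is
\begin{align}
\exp\Big\{-\frac{\la0|[\Theta(p')-\Theta(p)]^2|0\ra}{2\hbar^2}\Big\}=(\lambda/\Lambda)^{A/2\hbar},\qquad
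A=-\frac1{4\pi^2}\sum_{i,j}\eta_i\eta_j\,e_ie_j\,h(u_i\cdot u_j),
\label{e:AQED}
\end{align}
where the other terms of \Eq{e:cov} drop out by charge conservation. This is the virtual factor of \cite{Weinberg} without the Coulomb phase. The same vacuum expectation value gives \Eq{e:exact}.

\end{document}
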